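# Soft Modes beyond the Quartic Law in Quenched Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the inherent structures of the three-dimensional Heisenberg spin glass in a strong random field, reached by a fast heat-bath quench from infinite temperature, have neither a gap nor an $\omega^4$ density of states. In the thermodynamic limit the fraction of modes below frequency $\omega$ is at least $\omega^{4+o(1)}$. This is the weight of an $\omega^3$ density of states, whereas the quartic law allows only $\omega^5$. The excess modes are localized. For deterministic overrelaxation we prove the $\omega^3$ lower bound down to frequencies doubly exponentially small in the field.

---

Glasses have soft vibrations that are not sound waves. Their density of states (DOS) is usually described by the quartic law $g(\omega)\propto\omega^4$. Baity-Jesi, Martín-Mayor, Parisi and Perez-Gaviro [1] isolated these modes in the Heisenberg spin glass, where a random field removes the spin waves. They simulated the inherent structures (IS), the minima reached by a quench from infinite temperature, and found a quartic law at moderate fields and a gap at large ones. The quartic law was later found in structural glasses [2], on random graphs [3] and in mean-field models [4,5].

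The standard explanation considers one coordinate in a random potential [6,7]. It gives $\omega^4$ at the global minimum and $\omega^3$ if all local minima are counted. Which applies to a large quenched sample? Exponents below 4 have been measured after abrupt quenches [8] and in poorly optimized minima [3], and both kinds of modes are discussed in [9]. Ref. [10] concluded that exponents below 4 are a finite-size effect. To our knowledge, the question has not been settled rigorously for an extended system.

Here we prove that, for the Hamiltonian of [1] in a strong field, an $\omega^3$ contribution survives the thermodynamic limit. The local mechanism is that of [7]. What is new is the proof that a quench selects it in the presence of infinitely many other metastable regions.

***Model.*** Unit spins $s_x\in\mathbb R^3$ sit on a periodic cubic lattice of even side $L$, with $N=L^3$ sites and energy

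$$\mathcal H=-\sum_{\langle xy\rangle}J_{xy}\,s_x\cdot s_y-\sum_x h_x\cdot s_x .$$

We measure energies in units of the field amplitude $H_{\rm amp}$. The $h_x$ are then independent uniform unit vectors, and the $J_{xy}$ are independent centered Gaussians of standard deviation $\kappa=J/H_{\rm amp}$.

The local field is $w_x=h_x+b_x$, with $b_x=\sum_yJ_{xy}s_y$. If $P_x$ projects on the plane orthogonal to $s_x$, the Hessian acts on tangent vectors as

$$(\mathcal Mv)_x=(w_x\cdot s_x)\,v_x-P_x\sum_yJ_{xy}v_y .$$

We start from independent uniform spins. At step $t$ we update the sublattice with the parity of $t$, by one of two rules.

- *Heat-bath quench.* The new spin has density proportional to $\exp(w_x\cdot s_x/T_t)$, where $T_t=T_0t^{-a}$ and $a>4$. The initial temperature $T_0$ may be arbitrarily low and the exponent $a$ arbitrarily large.
- *Overrelaxation*, the update rule of [1]. The new spin points along $w_x+\Lambda s_x^{\rm OR}$, where $s_x^{\rm OR}$ is the old spin rotated by $\pi$ about $w_x$.

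***Density of states.*** With $\lambda=\omega^2$, define the cumulative spectrum

$$F_L(\lambda)=\mathbb E\,\liminf_{t\to\infty}\frac{1}{2N}\,\#\{\text{eigenvalues of }\mathcal M(s(t))\text{ in }[-\lambda,\lambda]\}.$$

The heat-bath quench converges almost surely to a nondegenerate local minimum (Appendix B), so $F_L$ describes its IS. The quartic law means $F\propto\lambda^{5/2}$, and $g\propto\omega^3$ means $F\propto\lambda^2$.

**Theorem 1 (heat-bath quench).** *Fix $a>4$ and $T_0>0$. For every sufficiently small $\kappa>0$ there are $C$ and $\lambda_0>0$ such that*

$$F_L(\lambda)\ \ge\ \lambda^2\exp\!\big(-C\sqrt{\log(1/\lambda)}\,\big)$$

*for all $\lambda\le\lambda_0$ and all even $L\ge\log^2(1/\lambda)$.*

One may therefore take $L\to\infty$ first. The limiting spectrum has no gap, and it violates $g(\omega)=O(\omega^\delta)$ for every $\delta>3$.

**Theorem 2 (overrelaxation).** *There are absolute constants $\Lambda_0,\lambda_0,c,C>0$ such that*

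$$F_L(\lambda)\ \ge\ \lambda^2\exp\!\big(-C\kappa^{-2}-Ce^{-c/\kappa^2}\log^3(1/\lambda)\big)$$

*for $0\le\Lambda\le\Lambda_0$, $0<\kappa\le1$, $\lambda\le\lambda_0$ and all even $L\ge4$.*

Thus $F_L\ge e^{-C'/\kappa^2}\lambda^2$ down to $\lambda=\exp(-e^{c/3\kappa^2})$, uniformly in $L$. In our units, any fixed overrelaxation parameter lies below $\Lambda_0$ once the field is large.

***Localization.*** Both bounds come from localized modes. Let $G$ be the star formed by the origin and five of its neighbors. Let $P_G$ be the restriction to $G$, and $\Pi_\lambda$ the spectral projector of $\mathcal M$ on $[-\lambda,\lambda]$. We show that

$$\operatorname{tr}(P_G\Pi_{\lambda})\ge\tfrac14\quad\text{at all late times}\tag{1}$$

with a probability that obeys the lower bounds of the theorems. Summing over the $N/2$ even translates of $G$, which cover each site at most six times, gives $F_L(\lambda)\ge\mathbb P[(1)]/96$.

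***Anharmonicity.*** For suitable couplings the star has a minimum that disappears at a saddle-node when one field is varied. At distance $\lambda^2$ from that point, the curvature is of order $\lambda$. A fast quench arriving from the uphill side stops in this minimum, however shallow it is. This produces $F\gtrsim\lambda^2$.

The difficulty is that the saddle-node must be located to precision $\lambda^2$. At that precision it depends on all spins within a distance of order $\log(1/\lambda)$. They include many other multistable clusters, whose final states depend in turn on the field being varied.

We handle this by a multiscale analysis of the dynamics. Up to time $t$, a heat-bath trajectory reveals the disorder only to a precision polynomial in $1/t$. The remaining digits are still random, and they prevent unsettled clusters from being marginal. The surroundings therefore settle by a time $\lambda^{-o(1)}$, before they can resolve the state of a weakly attached star.

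The induction follows the pattern of Anderson localization proofs [11,12], with an estimate in the role of Wegner's [13]. We also use a covering argument of quantitative Sard type [14] and known ideas on the escape from saddles [15,16].

***Conclusions.*** The quartic law is not a general property of large quenched samples, and the gap at large field is only apparent. Soft modes there require couplings comparable with the field, which are exponentially rare and easily missed in a simulation.

Three questions remain open. We prove no matching upper bound, so the exponent is shown to be at most 3 rather than equal to 3. We do not reach the moderate fields at which [1] fitted $\omega^4$. For deterministic overrelaxation, our bound does not extend to the limit $\lambda\to0$.

## Appendix A. Stable sites

Constants $c,C$ may change from line to line and may depend on $a$ and $T_0$. Distances are in the sup norm, $B(x,r)$ is a cube, and $\partial V$ is the set of outer neighbors of $V$. We write $\mathcal M_V$ for the restriction of $\mathcal M$ to $V$, and $\|\cdot\|$ for the Euclidean norm. The *punctured lattice* is the lattice with $G$ removed. The *residual* of a spin is $q_y=|w_y|s_y-w_y$.

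An *orbit* on a region is a sequence of configurations, together with *errors* $e_y(t)$, such that $w_y+e_y$ is a nonnegative multiple of the new spin at every update in the region. Spins outside the region may move arbitrarily.

In a heat-bath update, the conditional probability that $(|w_y|-w_y\cdot s_y)/T_t$ exceeds $u$ is at most $e^{-u}$. We say that the update is a *large kick* if this ratio exceeds $\log^2t$. Otherwise it is an orbit step with $e_y=q_y$ and

$$|e_y|\le\sqrt{2|w_y|T_t}\,\log t .\tag{A1}$$

Set $\ell_0=\lceil1/\kappa\rceil$ and $\ell_{k+1}=\ell_k^{10}$. Let $A_k$ be the least multiple of 4 above $e^{\sqrt{\ell_k}}$. A *$k$-orbit* starts at time $A_k$ from the actual configuration and has all errors smaller than $1/A_k$.

When comparing two $k$-orbits $s,s'$, we allow one to be shifted by an even number of steps. Given a set $Z$ of sites, the *source* at $y$ is $|s_y-s'_y|$ for $y\in Z$ and $|e_y-e'_y|$ otherwise.

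**Definition.** A site $x$ is *$k$-stable* if, for every $Z$ and every two $k$-orbits on $B(x,\ell_k)$ defined during $[t-A_k,t]$,

$$|s_x(t)-s'_x(t)|\le\tfrac12d+A_kf .\tag{A2}$$

Here $d$ is the largest value of $|s_y-s_y'|$ on $B(x,\ell_k+1)$, and $f$ is the largest source on $B(x,\ell_k)$, both during that time interval.

We drop the index $k$ and record four consequences.

*Good sites.* Call a site *good* if all its couplings have modulus at most $1/40$. For errors below $1/4$ it has $|w+e|\ge0.6$. Hence it satisfies (A2) with right side $d/4+2f$, whatever the initial configuration.

*Iteration.* Suppose that every site within distance $j(\ell+1)$ of $y$ is stable or belongs to $Z$. Then

$$|s_y(t)-s'_y(t)|\le2^{-j}d+A\sum_{i<j}2^{-i}f_i .\tag{A3}$$

Here $f_i$ is the largest source within distance $(i+1)(\ell+1)$ during the last $(i+1)A$ steps. The number $d\le2$ is the largest difference within distance $j(\ell+1)$ during the last $jA$ steps.

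*Prolongation.* If a $k$-orbit reaches $s$ with $|q|<1/A$, we can prolong it by staying at $s$, with errors $q$. At a stable site we then have $|w_y|\ge1/(2A)$. Otherwise, changing one error by $2|w_y|$ would reverse the spin and contradict (A2).

*Linearization.* At such an $s$, let tangent vectors $v(t)$ satisfy

$$|w_y|v_y(t)=P_y\sum_{y'}J_{yy'}v_{y'}(t-1)+g_y(t)$$

at the updates outside $Z$. Normalizing $s+\alpha v(t)$ gives another prolongation, whose errors outside $Z$ are $q+\alpha g+O(\alpha^2)$. Letting $\alpha\to0$ shows that (A2) and (A3) hold for $v$, with source $|g|$ outside $Z$ and $|v|$ on $Z$.

For constant $v$ we have $g_y=(\mathcal Mv)_y+(q_y\cdot s_y)v_y$. Suppose $V\setminus U$ is stable, $|q|\le1/(4A)$, and $v$ is supported in $V$. Taking $Z=U\cup V^c$ gives

$$\|v\|_\infty\le4A\big(\|v_U\|_\infty+\|\mathcal M_Vv\|_\infty\big).\tag{A4}$$

## Appendix B. Reaching the inherent structure

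**Proposition 1.** *Consider the heat-bath quench on the punctured lattice, with $\kappa$ small and $L>10\ell_k$. If the sites of $X$ have mutual distances larger than $5\ell_k$, then*

$$\mathbb P(\text{no site of }X\text{ is }k\text{-stable})\le\ell_k^{-100|X|}.$$

For $k=0$ this holds because a site fails to be good with probability $p\le12e^{-c/\kappa^2}$, independently for distant sites.

For the induction, write $\ell,A$ for level $k$ and $\ell',A'$ for level $k+1$. Put

$$Q=1/\rho=e^{\ell^4},\qquad j=\ell^8,\qquad B'=B(x,\ell').$$

Since $\kappa$ is small, $\ell$ is large. Each term of the list

$$\ell,\quad A,\quad A^{\ell^3},\quad Q,\quad A',\quad 2^j$$

then exceeds any fixed power of the preceding one.

### The five ways to fail

If $x$ is not $(k+1)$-stable, one of the following occurs.

- (a) $B'$ contains 100 sites that are not $k$-stable, with mutual distances larger than $5\ell$.
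- (b) A coupling touching $B'$ exceeds $\ell$ in modulus, or a self-avoiding path of $\ell$ non-good sites starts in $B'$.
- (c) A large kick occurs in $B'$ during $[A,A']$.
- (d) There is a resonance, as defined below.
- (e) None of these occurs, and still $x$ is not $(k+1)$-stable.

We show that each type occurs at all points of a $5\ell'$-separated set $Y$ with probability at most $\ell^{-6000|Y|}$. Some type must occur on a fifth of $X$. The proposition then follows from $5\cdot2^{|X|}\ell^{-1200|X|}\le\ell'^{-100|X|}$.

For (a), the induction hypothesis gives $(27\ell^{30}\ell^{-100})^{100|Y|}$. For (b), the boxes are independent, and each has probability at most $C\ell^{30}(e^{-\ell^2/2}+6^\ell p^{\ell/2})$, since goodness is independent within a sublattice. For (c), successive conditioning gives $(C\ell^{30}\sum_{t\ge A}e^{-\log^2t})^{|Y|}$.

Suppose (a) and (b) do not occur. Take the unstable sites of $B'$, the connected non-good clusters that meet them, and the neighbors of these clusters. This set lies in 100 cubes of radius $7\ell$. Choose $R\in[\ell'/4,\ell'/2]$ so that it avoids the *shell* of sites whose distance from $x$ is within $5\ell^9$ of $R$. Let

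$$V=B(x,R),\qquad V^+=B(x,R+2\ell^9),$$

and let $U$ be the part of the set inside $V$. The pair $(R,U)$ is *adapted*, meaning that:

- $U$ lies in $B(x,R-5\ell^9)$ and in 100 cubes of radius $7\ell$;
- all sites of $V^+\setminus U$ are $k$-stable;
- every non-good site of $U$ has all its neighbors in $U$;
- all couplings touching $B'$ have modulus at most $\ell$.

Let $\mathcal X$ be the set of configurations with $|q|\le\rho^2$ on $V^+$ that can be reached by $k$-orbits on $V^+$ with errors at most $1/(2A)$. A *resonance* means that, for some adapted pair, some $s\in\mathcal X$ has

$$\min_V|w_y|<\rho\qquad\text{or}\qquad\|\mathcal M_V^{-1}\|>Q .\tag{B1}$$

### Resonances are rare

Fix $(R,U)$ and let $n=|U|\le C\ell^3$. Let $\Omega$ consist of the fields on $U$ and the couplings with both ends in $U$. Condition on the rest of the disorder and on the whole trajectory up to time $A$.

The logarithm of a heat-bath density is $2/T_t$-Lipschitz in the local field. The prior of a coupling in $[-\ell-1,\ell+1]$ is log-Lipschitz with constant $(\ell+1)/\kappa^2\le2\ell^3$. Condition further on a cell, of diameter about $A^{-a-2}$ in each variable, that contains $\Omega$. By Bayes' formula, the density of $\Omega$ in the cell is at most $A^{Cn}$. It remains to bound the volume of the resonant $\Omega$.

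Take $\Omega,\Omega'$ in the cell for which $(R,U)$ is adapted, and take $s\in\mathcal X(\Omega)$, $s'\in\mathcal X(\Omega')$. Both prolongations are $k$-orbits for $\Omega$, and their errors outside $U$ are at most $\rho^2$. Hence (A3) with $Z=U$ gives

$$|s_y-s'_y|\le\begin{cases}2A\|s_U-s'_U\|_\infty+5A\rho^2,&y\in V,\\ 5A\rho^2,&y\in\partial V.\end{cases}\tag{B2}$$

Partition the space of $(s_U,\Omega)$ into boxes, each a product of regular pieces of diameter at most $\rho$ and comparable to $\rho$. Call a box *occupied* if it contains a pair as above.

By (B2), the spins outside $U$ may be replaced by representatives that depend only on the piece containing $s_U$. Throughout an occupied box we then have

$$|P_y(h_y+b_y)|\le A^2\rho\qquad(y\in U).$$

Given the spins and couplings, this confines $h_y$ to a spherical area at most

$$CA^4\rho^2\beta_y^{-1/2},\qquad\beta_y=\big|1-|P_yb_y|^2\big| .$$

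Let $I$ be the set of sites whose neighbors all lie in $U$. Sites of $U\setminus I$ are good, so $\beta_y\ge1/2$ there. We claim that

$$\int ds_U\,dJ\ \prod_{y\in I}\beta_y^{-3/4}\le\ell^{Cn}.\tag{B3}$$

To prove it, lift $B'$ to $\mathbb Z^3$, with $G$ at the origin if it meets $B'$. Let $y^+$ be the neighbor of $y$ along the first axis that is farther from the plane $x_1=-1/2$. It never belongs to $G$.

Integrate over the pairs $(s_{y^+},J_{yy^+})$, starting with the sites farthest from the plane. At each step, only $\beta_y$ among the remaining factors depends on that pair. Completing the square in $J$ gives, uniformly in the planar vector $u$,

$$\int_{S^2}ds\int_{\mathbb R}dJ\,\big|1-|u+JPs|^2\big|^{-3/4}\le C\int_0^{2\pi}\frac{d\phi}{\big|1-|u|^2\sin^2\phi\big|^{1/4}}\le C .$$

This proves (B3).

Now consider occupied boxes whose $(s_U,J)$ lie in a set $E$. By Hölder's inequality their total volume is at most $A^{Cn}\rho^{2n}|E|^{1/3}$. Each box has volume at least $(c\rho^2)^n$ in the spin variables. The sum of their volumes in $\Omega$ is therefore at most

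$$A^{Cn}|E|^{1/3}.\tag{B4}$$

There are two kinds of resonant boxes.

*First kind.* The box contains a pair with $|w_y|<\rho$ or $|h_y\cdot s_y|<\rho^{1/4}$ for some $y\in U$. Such a site is not good, so $y\in I$. Throughout the box, either $|1-|b_y|^2|\le\rho^{1/2}$ or $\beta_y\le2\rho^{1/2}$.

These conditions define a set with $|E|\le\ell^{Cn}\rho^{1/4}$. For the first, use that $|b_y|^2$ is a monic quadratic in $J_{yy^+}$. For the second, use the integral above. By (B4), these boxes contribute at most $A^{Cn}\rho^{1/12}$.

*Second kind.* Stable sites have $|w_y|\ge1/(2A)$. Any other resonant box therefore contains a pair $(s^0,\Omega^0)$ with a unit vector $\psi$ such that $\|\mathcal M_V\psi\|\le\rho$. By (A4), $|\psi_y|\ge A^{-2}$ at some $y\in U$.

For every pair in the box, the quantity $\sum_{y'\in V}\psi_{y'}\cdot P_{y'}w_{y'}$ is at most $|V|\rho^2$ in modulus. Its gradient in $s_V$ at the chosen pair is $-\mathcal M_V\psi$. Taylor's formula and (B2) give

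$$\Big|\sum_{y'\in U}\psi_{y'}\cdot\big[w_{y'}(s^0;\Omega)-w_{y'}(s^0;\Omega^0)\big]\Big|\le A^3\rho^2 .$$

The derivative of this sum along the sphere of $h_y$ has size at least $|\psi_y|\,|h_y^0\cdot s^0_y|\ge A^{-2}\rho^{1/4}$. So the resonant $\Omega$ fill at most a fraction $CA^5\rho^{3/4}$ of the box. By (B4), these boxes contribute at most $A^{Cn}\rho^{3/4}$.

There are at most $2^{C\ell^3}$ pairs $(R,U)$. Hence (d) has probability at most $Q^{-1/20}$, conditionally on the trajectory up to time $A$ and on the disorder not touching $B'$. This conditioning determines the events (d) of the other boxes, so the bounds multiply.

### Descent to a minimum

Condition on the disorder and on the trajectory up to time $A$, and suppose (a), (b) and (d) do not occur. We bound the probability of (e) by $Q^C2^{-Q}$, for every non-anticipating motion of the spins outside $B'$.

Such bounds multiply over the boxes. Indeed, let $W_x(t)$ be the supremum, over those motions, of the conditional probability of (e) given the history of $B'$. Updates in different boxes are independent given the past, so $\prod_xW_x(t)$ is a supermartingale.

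For an upper bound we may condition each update in $B'$ not to be a large kick. By (A1), the errors during $[A'/4,A']$ are at most $\sigma=QA'^{-a/2}$.

Apply (A3) to the trajectory and its own time shifts. During $[A'/2,A']$, every spin of $V^+\setminus V$ and each of its neighbors moves by at most $Q\sigma$. Freeze $\partial V$ at its value at time $A'/2$. The energy $E_V$ of the frozen problem satisfies

$$E_V(t+1)\le E_V(t)-D(t)+Q^C\sigma,\qquad D=\sum_{y\in V}(|w_y|-w_y\cdot s_y).$$

The range of $E_V$ is smaller than $Q$. Fix constants $C_1,C_2$, and put $\tau=Q^{C_1}$. Within $Q^{C_1+C_2+2}$ steps there is then a block of $3\tau$ consecutive steps with $D\le Q^{-C_2}$.

In such a block $s(t)\in\mathcal X$, so neither inequality in (B1) holds. Newton's method gives a nearby critical point $s^*$ of $E_V$, with $\mu_y=w_y\cdot s_y^*\ge\rho/2$ and $\|\mathcal M_V^{-1}\|\le2Q$. Each step moves the spins by at most $Q^C(\sqrt D+\sigma)$. Choosing $C_2$ large after $C_1$, we can keep the whole block within any prescribed power of $1/Q$ of $s^*$.

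Define $u_y(t)=\sqrt{\mu_y}P_y(s_y(t)-s_y^*)$ on the sublattice updated at time $t$, and zero on the other. Then

$$u(t+1)=Ku(t)+O\big(Q^C(\|u(t)\|^2+\sigma)\big),\qquad K_{yy'}=\frac{J_{yy'}P_yP_{y'}}{\sqrt{\mu_y\mu_{y'}}}.\tag{B5}$$

We take the neighborhood small enough that the nonlinear term has Lipschitz constant at most $Q^{-4}$.

The matrix $K$ is symmetric, and its spectrum is symmetric about zero because the lattice is bipartite. Also $1-K=\mu^{-1/2}\mathcal M_V\mu^{-1/2}$. Thus no eigenvalue of $K$ lies within $Q^{-2}$ of $\pm1$.

Solve (B5) forward in time on the contracting subspace and backward on the expanding one. For $\tau\ge Q^4$ this gives

$$\|u(t)\|\le Q^{C_3}\sigma\quad\text{throughout the middle third of the block},\tag{B6}$$

with $C_3$ independent of $C_1$ and $C_2$.

Suppose $s^*$ is a saddle. Then $K$ has a unit eigenvector $\chi$ with eigenvalue $\nu>1$, and half of its weight lies on each sublattice. Apply the linearized (A3), with $Z=V^c$, to the growing solution $\nu^t\mu^{-1/2}\chi$. It shows that $|\chi_y|\le Q^C2^{-j}\le\sigma$ next to $\partial V$.

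The motion of $\partial V$ therefore affects $p_t=\langle\chi,u(t)\rangle$ only at order $Q^C\sigma^2$. Each update is rotationally symmetric about the local field. While (B6) holds,

$$p_{t+1}=\nu p_t+n_{t+1}+O(Q^C\sigma^2),$$

where $n_{t+1}$ is conditionally centered, has variance at least $cT_t\ge\sigma^2/Q^3$, and satisfies $|n_{t+1}|\le Q^C\sigma$.

The conditional mean of $p_t^2$ thus grows by at least $\sigma^2/(2Q^3)$ per step. By optional stopping, the mean time to violate (B6) is at most $Q^{C_4}$, from any starting point.

Choose $C_1\ge\max(C_4+2,4)$. By Markov's inequality, applied repeatedly, (B6) persists for $\tau$ steps with probability at most $2^{-Q}$. Summing over the possible starting times, $s^*$ is a minimum except with probability $Q^C2^{-Q}$.

### A minimum makes the site stable

At a minimum, $\|K\|\le1-Q^{-2}$. Join any $(k+1)$-orbit on $B'$ to the actual past. The result is a $k$-orbit with errors at most $1/A'$ after time $A'/4$.

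By (A3), $\partial V$ stays within $Q/A'$ of its frozen value. The contraction in (B5) then keeps the orbit near $s^*$ on $V$ forever.

Take two such orbits and a set $Z$, and define $d,f$ at level $k+1$. During the last $A'/2$ steps, (A3) bounds their difference on $\partial V$ by $2^{-j}d+2Af$. On $V\setminus Z$ the difference contracts at rate $1-Q^{-2}/2$, since restricting $K$ cannot increase its norm. Therefore

$$|s_x-s'_x|\le Q^C\big(e^{-A'/Q^3}+2^{-j}\big)d+Q^Cf\le\tfrac12d+A'f .$$

So $x$ is $(k+1)$-stable. This bounds (e) and proves Proposition 1. ∎

### Convergence on a finite lattice

On the full lattice, the semialgebraic set of critical triples $(s,J,h)$ projects finite-to-one on $(s,J)$. Its dimension is therefore at most $5N$, the dimension of the disorder.

The parts with $h_y\cdot s_y=0$ or $w_y=0$ lie over $|P_yb_y|=1$ or $|b_y|=1$. They have lower dimension and are absent for almost every disorder. Elsewhere the derivative of the torque in $h$ is onto. By Sard's theorem, almost surely all critical points are nondegenerate and have nonzero local fields.

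By compactness, (B1) then fails for all configurations with $|q|\le Q^{-2}$, once $Q$ is large. Repeat the descent argument with $V$ the whole lattice, $A'\to\infty$ and $Q=\log^2A'$. With probability tending to one, the trajectory is trapped near a minimum from time $A'$ on. It converges to that minimum because the errors tend to zero.

## Appendix C. A star at a saddle-node

Consider $G$ in isolation. Minimizing over its five leaves gives the energy of the central spin,

$$W(s)=-h_0\cdot s-\sum_{i=1}^5|h_i+J_is| .$$

Give four leaves the coupling $\gamma$ and the fields $\pm\hat e_1,\pm\hat e_2$. Give the fifth the coupling $\gamma^{-4}$. With $m=(\hat e_1-\hat e_3)/\sqrt8$, let $h_0$ point along $\hat e_2+\gamma^2(1+2\theta)m$ and $h_5$ along $-\hat e_2+\gamma^2m$.

As $\gamma\to0$, up to a constant and with all derivatives,

$$\frac{W}{2\gamma^2}\to\tfrac12(s_1^2+s_2^2)-(1+\theta)\,m\cdot s .$$

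This is the Stoner–Wohlfarth energy [17]. On the meridian $s_2=0$, at polar angle $\pi/4+u$, its derivative is

$$\tfrac12\cos2u-\tfrac12(1+\theta)\cos u=-\tfrac12\theta-\tfrac34u^2+\dots$$

At $u=\theta=0$ the transverse curvature is $1/2$. This is a nondegenerate saddle-node, so it persists at some $\theta^*$ for a fixed small $\gamma$. We call these the *reference parameters*.

Let $\Phi$ be the noiseless sweep of the star configuration $g$, leaves first and center second. It moves the center by $-\operatorname{grad}W/|w_0|$ to leading order, and it overwrites the leaves. At the saddle-node, $D\Phi$ has one eigenvalue 1, and the others lie in $[0,1)$.

Choose local coordinates $g=(z,\zeta)\in\mathbb R\times\mathbb R^{11}$ in which, at that point,

$$D\Phi=\operatorname{diag}(1,S),\qquad\|S\|<1,\qquad\partial_z^2\Phi^z=4,\qquad\partial_\theta\Phi^z\ne0 .$$

Now let $\Phi$ be any map that is $C\epsilon$-close to this family in $C^3$, for a small $\epsilon$. Solve $\Gamma(z)=\Phi^\zeta(z,\Gamma(z))$ and put $\varphi(z)=\Phi^z(z,\Gamma(z))-z$.

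In a small neighborhood, $2\le\varphi''\le6$, while $|\Gamma'|$ and $|\partial_\zeta\Phi^z|$ are below any prescribed $\eta>0$. Let $\varphi$ have its minimum $-\Delta$ at $z_c$, and put $\xi=z_c-z$. Then

$$\xi^2-\Delta\le\varphi\le3\xi^2-\Delta .$$

Since $|\partial_\theta\Delta|$ is bounded above and below, there is an interval $\Theta$ of length at least $c\lambda^2$ on which $\lambda^2\le\Delta\le2\lambda^2$. It lies within $C(\epsilon+\lambda^2)$ of $\theta^*$.

**Lemma (capture).** *Let $\theta\in\Theta$ and $X_t=1/t+\lambda$. For $\eta$ small, $t\ge t_*$ large and $\lambda\le1/t_*$, suppose that $g_{t+2}=\Phi(g_t)+r_t$ with $|r_t|\le\eta X_t^2$. Then the bounds*

$$X_t/4\le\xi_t\le4X_t,\qquad|\zeta_t-\Gamma(z_t)|\le X_t^2\tag{C1}$$

*propagate from $t$ to $t+2$, and $|g_{t+2}-g_t|\le CX_t^2$.*

*Proof.* We have $\xi_{t+2}=\xi_t-\varphi(z_t)$ up to an error $2\eta X_t^2$. The map $\xi\mapsto\xi-\varphi$ is increasing, so it suffices to check the two endpoints. They require

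$$\big(\tfrac3{16}+2\eta\big)X_t^2\le\lambda^2+\frac1{2t(t+2)},\qquad(16-2\eta)X_t^2\ge2\lambda^2+\frac8{t(t+2)} .$$

Both follow from $\lambda^2+t^{-2}\le X_t^2\le2(\lambda^2+t^{-2})$.

Also $|z_{t+2}-z_t|\le51X_t^2$. Hence

$$|\zeta_{t+2}-\Gamma(z_{t+2})|\le(\|S\|+C\eta)X_t^2\le X_{t+2}^2 .$$

The bound on the increment follows. ∎

For small $\epsilon$ and $\lambda$, (C1) holds at a fixed even time $t_*$ on a fixed open set $\mathcal U$ of star configurations.

## Appendix D. Counting the soft modes

Let $\ell=\ell_k$, $A=A_k$ and $\lambda\le\epsilon\le cA^{-C_0}$, with $C_0$ large. Put

$$j_0=10\lceil\log_2(1/\lambda)\rceil,\qquad r=10j_0(\ell+1).$$

Assume the following.

1. In the punctured lattice, all sites of $B(0,r)$ are $k$-stable, and the couplings touching $B(0,2r)$ have modulus at most $\ell$.
2. The bonds joining $G$ to the rest have modulus at most $\epsilon$. The star parameters other than $\theta$ are within $\epsilon$ of the reference ones.

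### The response of the surroundings

In the punctured lattice, continue from time $A$ with zero errors on $B(0,2r)$ and frozen spins outside. By (A3), this orbit reaches a configuration $\bar s$ with $|q|\le C\ell\lambda^{10}$ on $B(0,0.8r)$.

Let $V=B(0,r/2)\setminus G$. By (A4), $\|\mathcal M_V^{-1}\|\le4A$ in the sup norm, and hence in the Euclidean norm by symmetry.

Hold the star at $g$ and the exterior of $V$ at $\bar s$. The implicit function theorem gives an equilibrium $Y(g)$ on $V$ such that $Y-\bar s$ has $C^3$ norm at most $A^C\epsilon$.

Let $\Phi$ be the sweep of the star in the external fields produced by $Y(g)$. It is $C\epsilon$-close to the isolated sweep, so it has an interval $\Theta$ as in Appendix C. *This interval is determined by the other parameters and by the spins outside $G$ at time $A$.*

### Capture

Assume in addition:

3. We have $\theta\in\Theta$ and $g_{t_*}\in\mathcal U$. During $(t_*,A]$ the star has no large kick, as measured with its isolated local fields.
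4. After time $A$ there is no large kick in $B(0,2r)$.

We prove (C1) for all even $t\ge t_*$ by induction. Since $a>4$, the kicks contribute at most $\eta X_t^2/2$ to $r_t$ if $t_*$ is large. Up to a time $CA^2$, the surroundings contribute at most $C\epsilon\le\eta X_t^2/2$.

At later times, use (A3) twice, with $j=\lceil2\log_2(1/X_t)\rceil$. The fields due to the star count as errors on the punctured lattice.

First compare the trajectory with the prolongation of $\bar s$. This gives

$$|s_y(t)-\bar s_y|\le A^CX_t^2\qquad\text{for }0.4r\le|y|\le0.6r .$$

Next compare it with the prolongation of $Y(g_t)$, taking $Z=V^c$. By the induction hypothesis, the star has moved by at most $C(i+1)AX_t^2$ during the last $(i+1)A$ steps. Thus $f_i\le(i+1)A^CX_t^2$, and

$$\|s_V-Y(g_t)\|_\infty\le A^CX_t^2\tag{D1}$$

at times $t$ and $t+1$. The surroundings therefore contribute at most $\epsilon A^CX_t^2\le\eta X_t^2/2$ to $r_t$. This closes the induction.

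### The soft direction

At late times $X_t\le2\lambda$, so $|\varphi(z_t)|\le C\lambda^2$ and $|\varphi'(z_t)|\le C\lambda$. Consider the curve

$$\tilde s(z)=\big(g(z),Y(g(z))\big),\qquad g(z)=(z,\Gamma(z)),$$

and its tangent $v$ at $z_t$.

Along this curve the torque vanishes on $V$. On $G$ it is a smooth matrix times $\Phi(g)-g=(\varphi(z),0)$. Differentiating gives

$$\|\mathcal M_{V\cup G}\,v\|\le C\lambda,\qquad c\le\|v_G\|\le C,\qquad\|v_V\|\le CA\epsilon .$$

By the linearized (A3), $|v_y|\le C\lambda^{10}$ next to the exterior of $V\cup G$. Extending $v$ by zero therefore preserves the first bound for the full Hessian.

By (C1) and (D1), the actual configuration is within $A^C\lambda^2$ of $\tilde s(z_t)$ on $V\cup G$ and its boundary. Project $v$ on its tangent planes and normalize. We obtain a unit vector $\psi$ with $\|\mathcal M\psi\|\le C\lambda$ and $\|\psi_{G^c}\|\le1/4$.

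Then $\|\psi-\Pi_{4C\lambda}\psi\|\le1/4$, so $\|\Pi_{4C\lambda}\psi_G\|\ge1/2$. This is (1), after rescaling $\lambda$ by a constant.

### Proof of Theorem 1

Choose $k$ with $\ell_k\le\sqrt{\log(1/\lambda)}<\ell_{k+1}$, and put $\epsilon=e^{-\ell}$. Then $r\le C\ell^{21}$. Condition 2 has probability at least $c(\kappa)\epsilon^C$.

Compare the true dynamics up to time $A$ with the dynamics in which the bonds joining $G$ to the rest are switched off. For fixed disorder satisfying condition 2, the two trajectory densities differ by a factor at most

$$\exp\Big(C\epsilon\sum_{t\le A}T_t^{-1}\Big)\le2 .$$

For the decoupled dynamics, the surroundings are independent of the star, and we have three estimates.

- Condition 1 has probability at least $1/2$, by Proposition 1 and $r^3\ell^{-100}\to0$.
- The interval $\Theta$ is independent of $\theta$, so $\theta\in\Theta$ with conditional probability at least $c\lambda^2$.
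- The rest of condition 3 has conditional probability at least $c$. The heat-bath densities at steps $t_*-1$ and $t_*$ are bounded below, and $\sum_{t>t_*}e^{-\log^2t}$ is small.

Finally, under the true dynamics, condition 4 has conditional probability at least $1/2$. Altogether, (1) holds with probability at least $c(\kappa)\lambda^2e^{-C\ell}$. Since $\ell\le\sqrt{\log(1/\lambda)}$, the theorem follows. ∎

### Proof of Theorem 2

Label the initial time $t_*$. Replace condition 1 by the requirement that all sites of $B(0,2r)\setminus G$ be good in the punctured lattice. They satisfy (A2) with $\ell=1$ and $A=4$, from any initial configuration. We may therefore take $\epsilon$ to be a small absolute constant, and $r\le C\log(1/\lambda)$.

At a site with $|w|\ge3\Lambda$, overrelaxation is an orbit step with

$$e=\Lambda(s^{\rm OR}-s^{\rm new}),\qquad|e|\le2\Lambda|s^{\rm new}-s^{\rm old}| .$$

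In the surroundings, the trajectory is only compared with stationary orbits. This error is then at most $4\Lambda d$, and it fits into the margin between $d/4$ and $d/2$ in (A2).

On the star it adds at most $C\Lambda|g_{t+2}-g_t|\le C\Lambda(X_t^2+|r_t|)$ to $r_t$, which is admissible for small $\Lambda$. The arguments for capture and for the soft direction thus apply without kicks.

Goodness has probability at least $\exp(-Ce^{-c/\kappa^2}r^3)$. Condition 2 has probability at least $e^{-C/\kappa^2}$. Given these, $\theta\in\Theta$ has probability at least $c\lambda^2$, and the uniform initial spins lie in $\mathcal U$ with probability at least $c$. Multiplying these bounds proves the theorem. ∎
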